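# A short proof of the elastic Neumann–Poincaré spectrum of the ball and of the associated cloaking theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li and Liu diagonalised the elastostatic Neumann–Poincaré operator on a ball in $\mathbb R^3$ and deduced a theorem on cloaking by anomalous localised resonance. We give short proofs of both results. All three eigenvalue sequences come from one formula, obtained from two pointwise identities for the Kelvin matrix. The cloaking theorem reduces to the sign of the real part of one determinant. Its printed statement omits two hypotheses used in its proof. We show that neither can simply be dropped, and we extend the result to arbitrary sources.

## 1. Results and previous work

### The spectrum

Let $\mu>0$, $3\lambda+2\mu>0$ and $b=\mu/(\lambda+2\mu)$. The Lamé operator and its Kelvin matrix are
$$\mathcal Lu=\operatorname{div}(\mathbf C\nabla^su)=\mu\Delta u+(\lambda+\mu)\nabla\operatorname{div}u,\qquad G(z)=-\frac{1+b}{8\pi\mu}\frac{I}{|z|}-\frac{1-b}{8\pi\mu}\frac{zz^t}{|z|^3}.$$
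Write $x=r\omega$ with $\omega$ on the unit sphere $\mathbb S$. The traction on the sphere $|x|=r$ is
$$\partial_\nu u=\lambda(\operatorname{div}u)\omega+(\nabla u+\nabla u^t)\omega .$$
The Neumann–Poincaré operator is
$$K^*\varphi(x)=\mathrm{p.v.}\int_{\mathbb S}\partial_{\nu_x}\big(G(x-y)\varphi(y)\big)\,ds(y).$$
It is invariant under dilations, so the radius of the ball is immaterial.

Let $H_n$ be the space of spherical harmonics of degree $n$. For $n\ge1$ put
$$T_n=\{\nabla_{\mathbb S}Y\times\omega:Y\in H_n\},\qquad M_n=\{\nabla_{\mathbb S}Y+nY\omega:Y\in H_n\},$$
$$N_n=\{-\nabla_{\mathbb S}Y+nY\omega:Y\in H_{n-1}\}.$$

**Theorem 1** ([1, Theorem 3.1]). *The space $L^2(\mathbb S)^3$ is the orthogonal sum of the $T_n,M_n,N_n$. On these spaces $K^*$ acts, respectively, as the scalars*
$$\xi_1^n=\frac3{4n+2},\qquad \xi_2^n=\frac{3\lambda-2\mu(2n^2-2n-3)}{2(\lambda+2\mu)(4n^2-1)},\qquad \xi_3^n=\frac{-3\lambda+2\mu(2n^2+2n-3)}{2(\lambda+2\mu)(4n^2-1)}.$$

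### Cloaking

Let $0<r_i<r_e$, $\rho=r_i/r_e$ and $r_*=\sqrt{r_e^3/r_i}$. As in [1], the structure is tuned to the loss $\delta\in(0,\rho]$. Define $n_0\ge2$, $t$ and $\sigma$ by
$$\rho^{n_0}<\delta\le\rho^{n_0-1},\qquad t=\frac{n_0+2}{n_0-1},\qquad \sigma=-t+i\delta .$$
Let $\kappa=t^2$ in the core $B_{r_i}$, $\kappa=\sigma$ in the shell $B_{r_e}\setminus B_{r_i}$, and $\kappa=1$ outside.

For a source $f$ compactly supported in $|x|>r_e$, put $F=G*f$. Let $u_\delta$ be the decaying solution of $\operatorname{div}(\kappa\mathbf C\nabla^su_\delta)=f$. The values of $\kappa$ lie in an open half-plane bounded by a line through $0$. Korn's inequality and the Lax–Milgram lemma therefore give existence and uniqueness, and $u_\delta-F$ depends linearly on $F|_{B_{r_e}}$.

The dissipated energy is
$$E_\delta=\delta\int_{B_{r_e}\setminus B_{r_i}}\mathbf C\nabla^su_\delta:\overline{\nabla^su_\delta}.$$
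*Cloaking by anomalous localised resonance* (CALR) means that $\limsup_{\delta\to0}E_\delta=\infty$ while $u_\delta$ stays bounded outside some ball.

The function $h=x\cdot\operatorname{curl}F$ satisfies $\mu\Delta h=x\cdot\operatorname{curl}f$, so it is harmonic near $\overline{B_{r_e}}$. Let $h=\sum_{n\ge1}h_n$ be its expansion in homogeneous harmonic polynomials. Call $f$ *toroidal* if
$$F=\text{const}+\sum_{n\ge1}\nabla p_n\times x\quad\text{in }B_{r_e},$$
with $p_n$ harmonic and homogeneous of degree $n$. In that case $h_n=n(n+1)p_n$, because $\operatorname{curl}(\nabla p_n\times x)=(n+1)\nabla p_n$. The analysis in [1, §4] assumes that $F$ has this form.

**Theorem 2** (cf. [1, Theorem 4.1]). *Let $f$ be toroidal. As $\delta\to0$:*

*(a) $\sqrt{E_\delta}=\theta_\delta\|h_{n_0}\|_{L^2(B_{r_*})}+o(1)$, where $\theta_\delta$ stays between two positive constants.*

*(b) $u_\delta-F$ is uniformly bounded on $|x|\ge r_e^2/r_i$.*

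*Consequently:*

*(i) If $h|_{B_{r_e}}$ has no harmonic extension to $B_{r_*}$, then CALR occurs.*

*(ii) If $f$ is supported in $|x|>r_*$, or $f\in L^2$ is supported in $|x|\ge r_*$, then $E_\delta\to0$.*

The hypothesis of (i) says that the series for $F$ has radius of convergence less than $r_*$. This is exactly what the proof in [1] uses. The statement there asks only that $f$ be supported in $r_e<|x|<r_*$, and in that literal form it is false (§5).

**Theorem 3.** *For arbitrary $f$, statements (a) and (ii) and the energy blow-up in (i) remain true. Statement (b), and hence all of (i), remains true unless $\rho$ lies in an at most countable set $Z=Z(\lambda,\mu)$. For $\rho\in Z$, (b) holds with a bound $C|\log\delta|^k$, and uniform boundedness fails for some sources.*

### Previous proofs and what is new

I know of two derivations of the spectrum.

- Deng, Li and Liu [1] split the singular kernel into single layer potentials and principal-value curls and gradients of such potentials. They construct three families of polynomial solutions of the Lamé system. Each family then needs its own ansatz, jump calculation and traction calculation.
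- Stamm and Xiang [2] compute the elastic single layer potential of each vector spherical harmonic, inside and outside the ball, and use separate traction formulas for the three families.

Later works such as [3, 4, 5] quote the spectrum from [1]. The cloaking theorem is derived in [1] from Theorem 1 through a system of boundary integral equations, and is extended to other shell materials in [3].

Our proof of Theorem 1 uses no ansatz, solves no Lamé problem and evaluates no singular integral. One calculation covers all three families. The tool is the Günter derivative $A$. Its use for regularising tractions, as in (4) below, is classical [6, 7]. The step I have not found in the literature is (5). On the sphere it expresses the non-scalar part of the Kelvin potential through $A$ and the scalar single layer potential. The description of the eigenspaces by harmonic extensions is standard; see [5, §3].

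The proof of Theorem 2 needs neither Theorem 1 nor integral equations. Direct mode matching and the non-extension hypothesis follow the scalar theory [8, 9]. The simplification is the sign identity (8), which controls all modes at once.

Sections 2 and 3 contain the complete proofs of the results of [1]. Sections 4 and 5 go beyond them.

## 2. Proof of Theorem 1

For $|x|\ne1$ and $z=x-y$, define
$$S\varphi=\int_{\mathbb S}G(z)\varphi(y)\,ds(y),\qquad V\varphi=\int_{\mathbb S}\frac{\varphi(y)}{4\pi|z|}\,ds(y),\qquad W\varphi=\int_{\mathbb S}\frac{(z\cdot\varphi(y))\,z}{4\pi|z|^3}\,ds(y).$$
We use two classical facts. First, $K^*$ is bounded on $L^2(\mathbb S)^3$ and satisfies the jump relation [6, 10]
$$(\partial_\nu S\varphi)(r\,\cdot)\to(K^*\pm\tfrac12)\varphi\quad\text{in }L^2\text{ as }r\to1^\pm.$$
Second, the Legendre expansion of $1/|z|$ gives, for $\varphi\in H_\ell^3$,
$$V\varphi(r\omega)=\frac{r^\ell\varphi(\omega)}{2\ell+1}\quad(r<1),\qquad V\varphi(r\omega)=\frac{r^{-\ell-1}\varphi(\omega)}{2\ell+1}\quad(r>1).\tag{1}$$

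**Step 1: the operator $A$.** Put $D=x\cdot\nabla$ and
$$(Au)_j=\sum_k(x_j\partial_k-x_k\partial_j)u_k=x_j\operatorname{div}u-x\cdot\partial_ju .$$
The rotation fields $x_j\partial_k-x_k\partial_j$ are tangent to centred spheres, skew-adjoint on them, and antisymmetric in $j,k$. So $A$ acts only on the variable $\omega$, and it is symmetric. The definitions give
$$r\partial_\nu u=(\lambda+\mu)\,x\operatorname{div}u+\mu(D-A)u,\tag{2}$$
$$(D+A)u=x\operatorname{div}u\ \text{ if }\operatorname{curl}u=0,\qquad Au=u\ \text{ if }\operatorname{div}u=x\cdot u=0.\tag{3}$$

Our three spaces consist of the traces of the fields below, where $Y_n\in H_n$. These fields are homogeneous, harmonic and divergence-free. Hence their traces lie in $H_\ell^3$, and (3) gives $Au=au$, with the following $\ell$ and $a$.

| space | field | $\ell$ | $a$ |
|---|---|---|---|
| $T_n$ | $\nabla(r^nY_n)\times x$ | $n$ | $1$ |
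| $M_n$ | $\nabla(r^nY_n)$ | $n-1$ | $1-n$ |
| $N_n$ | $-\nabla(r^{-n}Y_{n-1})$ | $n$ | $1+n$ |

We have $M_1=H_0^3$. For $\ell\ge1$, the subspaces $M_{\ell+1},T_\ell,N_\ell$ of $H_\ell^3$ belong to distinct eigenvalues of $A$, so they are orthogonal. Their dimensions $2\ell+3$, $2\ell+1$, $2\ell-1$ add up to $\dim H_\ell^3$. This proves the decomposition of $L^2(\mathbb S)^3$.

**Step 2: two identities.** For $r\ne1$ we claim that
$$r\partial_\nu S\varphi=-DV\varphi+A\big(bV\varphi+(1-b)W\varphi\big),\tag{4}$$
$$(3-2A)W\varphi=V\varphi+(1-r^2)\nabla\operatorname{div}V\varphi.\tag{5}$$
The kernels are smooth there, so it suffices to check the integrands. Fix $y\in\mathbb S$ and a vector $c$, and put
$$v=\frac{c}{4\pi|z|},\qquad w=\frac{(z\cdot c)z}{4\pi|z|^3}.$$
Then $2\mu Gc=-(1+b)v-(1-b)w$. Differentiation in $x$ gives
$$v-w=\nabla\frac{z\cdot c}{4\pi|z|},\qquad \operatorname{div}w=-\operatorname{div}v=\frac{z\cdot c}{4\pi|z|^3},\qquad\nabla\operatorname{div}v=\frac{3w-v}{|z|^2}.$$
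Since $(\lambda+\mu)b/\mu=1-b$, we get $(\lambda+\mu)\operatorname{div}(Gc)=-\frac{1-b}2\operatorname{div}(v-w)$. Apply (2) to $Gc$ and (3) to the gradient $v-w$:
$$r\partial_\nu(Gc)=-\tfrac{1-b}2(D+A)(v-w)-\tfrac12(D-A)\big((1+b)v+(1-b)w\big)=-Dv+A\big(bv+(1-b)w\big).$$
This is (4). Next,
$$4\pi|z|^3\,\partial_jw_k=\delta_{jk}\,z\cdot c+c_jz_k-3(z\cdot c)\frac{z_jz_k}{|z|^2}.$$
In $Aw$ the first term cancels $x\operatorname{div}w$, which leaves
$$Aw=(x\cdot z)\,\frac{3w-v}{|z|^2}.$$
Because $|y|=1$, we have $2x\cdot z=|z|^2+r^2-1$. Thus $2Aw=3w-v+(r^2-1)\nabla\operatorname{div}v$, which is (5).

**Step 3: the eigenvalues.** Take $\varphi,\psi$ from an orthonormal basis adapted to Step 1, with $\varphi\in H_\ell^3$ and $A\psi=a\psi$. Write $\langle u,\psi\rangle_r=\int_{\mathbb S}u(r\omega)\cdot\overline{\psi(\omega)}\,ds$, and let $r\to1^-$.

By (1), $V\varphi$ is a polynomial in the ball, so the last term of (5) tends to $0$. Also $3-2a\neq0$, since $a$ is an integer. By the symmetry of $A$,
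$$\langle W\varphi,\psi\rangle_r\to\frac{\langle\varphi,\psi\rangle}{(3-2a)(2\ell+1)}.$$
Now (4) and the jump relation give $\langle K^*\varphi,\psi\rangle=\xi\langle\varphi,\psi\rangle$, where
$$\xi=\frac12+\frac1{2\ell+1}\Big(-\ell+ab+\frac{a(1-b)}{3-2a}\Big)=\boxed{\frac{3-4b\,a(a-1)}{2(2\ell+1)(3-2a)}}.$$
So $K^*$ is diagonal in this basis. The three rows of the table give
$$\frac3{4n+2},\qquad\frac{3-4bn(n-1)}{2(4n^2-1)},\qquad\frac{4bn(n+1)-3}{2(4n^2-1)}.$$
With $b=\mu/(\lambda+2\mu)$, these are $\xi_1^n,\xi_2^n,\xi_3^n$. ∎

## 3. Proof of Theorem 2

From now on we scale so that $r_e=1$, $r_i=\rho$ and $r_*^2=1/\rho$. Constants in $\asymp$ are independent of $n$ and $\delta$.

Write $\nabla p_n\times x=r^n\psi_n(\omega)$ with $\psi_n\in T_n$. The $\psi_n$ decay exponentially, since $h$ is harmonic near $\overline{B_1}$. The constant and the term $n=1$ of $F$ are rigid motions, which carry no stress and are not scattered.

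Fix $n\ge2$ and put
$$\tau=\frac{n+2}{n-1},\qquad\eta=\tau-t,\qquad q=\rho^{2n+1},\qquad Q_n=\eta^2+\delta^2+q.$$
The fields $r^n\psi_n$ and $r^{-n-1}\psi_n$ are harmonic and divergence-free, so they solve the Lamé system. By (2) and (3),
$$r\partial_\nu\big(g(r)\psi_n\big)=\mu(rg'-g)\psi_n.\tag{6}$$
The $n$th mode of $u_\delta$ is $g(r)\psi_n$, where $g$ equals
$$\alpha r^n,\qquad\beta r^n+\gamma r^{-n-1},\qquad r^n+s_nr^{-n-1}$$
in the core, in the shell, and just outside it. Continuity of $u_\delta$ and $\kappa\partial_\nu u_\delta$ reads
$$\alpha=\beta+\gamma/q,\qquad t^2\alpha=\sigma(\beta-\tau\gamma/q),\qquad\beta+\gamma=1+s_n,\qquad\sigma(\beta-\tau\gamma)=1-\tau s_n.$$
Eliminating $\alpha$ and $s_n$ gives
$$\beta=\frac{(1+\tau)(t^2+\tau\sigma)}d,\qquad\gamma=\frac{(1+\tau)(\sigma-t^2)q}d,\tag{7}$$
where $d=(\tau+\sigma)(t^2+\tau\sigma)+\tau q(1-\sigma)(\sigma-t^2)$.

Here $\tau+\sigma=\eta+i\delta$ and $t^2+\tau\sigma=-t\eta+i\tau\delta$. Therefore
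$$-\operatorname{Re}d=t\eta^2+\tau\delta^2+\tau q\big(t(1+t)^2-\delta^2\big)\ge Q_n.\tag{8}$$
Since $1<t,\tau\le4$, we also have $|d|\le CQ_n$. So (7) yields
$$|\beta|^2+|\gamma|^2/q\asymp1/Q_n.\tag{9}$$
For fixed $\delta$ the numbers $\alpha,\beta,\gamma/q,s_n$ are bounded in $n$, so the modes can be summed.

**Proof of (b).** By (9), $|s_n|\le1+Cq^{-1/2}\le C\rho^{-n}$. Hence, for $r\ge1/\rho$,
$$|u_\delta-F|=\Big|\sum_{n\ge2}s_nr^{-n-1}\psi_n\Big|\le C\sum_{n\ge2}\sup|\psi_n|<\infty .$$

**Proof of (a).** By Green's formula and (6), different modes are orthogonal in energy, and the $n$th contributes
$$\delta\mu\|\psi_n\|^2\Big[r(rg'-g)\bar g\Big]_\rho^1=\delta\mu\|\psi_n\|^2(1-q)\Big((n-1)|\beta|^2+(n+2)\frac{|\gamma|^2}q\Big)\asymp\frac{\delta n\|\psi_n\|^2}{Q_n}.$$
For $n\ne n_0$ we have $|\eta|=\big|\frac3{n-1}-\frac3{n_0-1}\big|\ge3/n_0^2$. These modes together contribute $O(\delta n_0^4)=o(1)$.

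For $n=n_0$ we have $\eta=0$ and $\delta\asymp\rho^{n_0}$, so the contribution is $\asymp n_0\rho^{-n_0}\|\psi_{n_0}\|^2$. Finally, $\|\psi_n\|^2=n(n+1)\|p_n\|_{L^2(\mathbb S)}^2$ gives
$$\|h_n\|^2_{L^2(B_{r_*})}=\frac{n(n+1)}{2n+3}\,r_*^{2n+3}\|\psi_n\|^2\asymp n\rho^{-n}\|\psi_n\|^2.$$
This proves (a).

**Proof of (i) and (ii).** As $\delta\to0$, the index $n_0$ runs through all large integers. If $E_\delta$ stays bounded, then by (a) so does $\|h_n\|_{L^2(B_{r_*})}$. The series $\sum h_n$ then converges on every smaller ball and extends $h$ harmonically to $B_{r_*}$. With (b), this proves (i).

In case (ii), $h$ is harmonic and square integrable in $B_{r_*}$. The $h_n$ are orthogonal there, so their norms tend to $0$, and (a) applies. ∎

*Remark.* The introduction of [1] writes the energy as an integral over $\mathbb R^3$, while its §4 uses the shell. For $f\in H^{-1}$ this makes no difference. Take real parts in $\int\kappa\,\mathbf C\nabla^su_\delta:\overline{\nabla^su_\delta}=-\langle f,u_\delta\rangle$ and apply Korn's inequality. The whole-space version of $E_\delta$ then lies between $E_\delta$ and $C(E_\delta+\delta)$.

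## 4. Arbitrary sources: proof of Theorem 3

Near $\overline{B_1}$ write $F=F'+F''$, with
$$F'=\sum_{n\ge1}\frac{\nabla h_n\times x}{n(n+1)}.$$
Section 3 applies to $F'$. The remainder solves the Lamé system and satisfies $x\cdot\operatorname{curl}F''=0$. Integration by parts on spheres gives $\langle F'',\psi\rangle_r=0$ for all $\psi\in T_n$. By (2),
$$\langle r\partial_\nu F'',\psi\rangle_r=\mu(r\partial_r-1)\langle F'',\psi\rangle_r=0.$$
So the pair $\Psi$ of tractions of $F''$ at $r=\rho$ and $r=1$ lies in $X^2$, where
$$X=\bigoplus_{j\ge0}X_j,\qquad X_j=M_j\oplus N_{j+1},\qquad M_0=0.$$

For $r\ne1$ let $P(r)\varphi=(\partial_\nu S\varphi)(r\,\cdot)$. This operator has a smooth kernel and commutes with $O(3)$. As representations, $M_j$ (for $j\geq1$) and $N_{j+1}$ are copies of $H_j$, whereas $T_j$ is $H_j\otimes\det$. By Schur's lemma, $P(r)$ preserves each $X_j$.

Seek the field scattered from $F''$ as a sum of single layer potentials on the two spheres, with densities $\Phi_\delta\in X^2$. By the jump relation, the transmission conditions become
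$$\big(\mathbb K-\operatorname{diag}(\zeta_1,\zeta_2)\big)\Phi_\delta=-\Psi,\qquad\mathbb K=\begin{pmatrix}K^*&P(\rho)\\P(1/\rho)&K^*\end{pmatrix}.$$
Here
$$\zeta_1=\frac{t^2+\sigma}{2(t^2-\sigma)}\quad\text{and}\quad\zeta_2=\frac{\sigma+1}{2(\sigma-1)}\quad\text{both equal}\quad\frac3{4n_0+2}+O(\delta).$$

**The bounds.** By Theorem 1, $\xi_2^n\to-b/2$ and $\xi_3^n\to b/2$. Hence $\mathbb K-\zeta$ is Fredholm on $X^2$ for $\zeta\ne\pm b/2$, and it is invertible for large $\zeta$. By the analytic Fredholm theorem, its inverse is meromorphic near $0$. Thus
$$\|(\mathbb K-\zeta)^{-1}\|\le C|\zeta|^{-k}$$
for small $\zeta\ne0$, with $k=0$ if $\mathbb K$ is injective.

Since $\delta n_0^k\to0$, a Neumann series gives $\|\Phi_\delta\|\le Cn_0^k$. So $F''$ changes $\sqrt{E_\delta}$ by $O(\sqrt\delta\,n_0^k)=o(1)$. It contributes $O(n_0^k)=O(|\log\delta|^k)$ to $u_\delta-F$ on $r\ge1/\rho$.

**The set $Z$.** Let $Z$ be the set of $\rho$ for which $\mathbb K$ is not injective on $X^2$. Equivalently, $\det(\mathbb K|_{X_j^2})=0$ for some $j$. Each such determinant is real-analytic in $\rho\in(0,1)$. As $\rho\to1$, the block $\mathbb K|_{X_j^2}$ tends to
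$$\begin{pmatrix}K^*&K^*-\frac12\\K^*+\frac12&K^*\end{pmatrix},$$
which is invertible because $\xi^2-(\xi^2-\frac14)=\frac14$. So each determinant has isolated zeros, and $Z$ is at most countable.

**Failure of (b) on $Z$.** Let $\rho\in Z$. A nonzero real null vector in $X_j^2$ generates a decaying solution $U$ of the homogeneous problem with $\kappa=(1,-1,1)$. This field cannot vanish on an open subset of $r>1$. Otherwise analyticity and uniqueness for the Cauchy problem would give $U\equiv0$, and the densities would vanish.

Take a smooth radial $\chi\ge0$, $\chi\not\equiv0$, supported in $1<r<r_*$. Let $U_0$ be the $\chi$-weighted mean of $U$, and put $f=\chi(U-U_0)$. Then $\int f=0$ and $\int f\cdot U>0$. By symmetry, $F'=0$ and $\Phi_\delta\in X_j^2$.

If $\Phi_\delta$ were bounded along a sequence $\delta\to0$, a limit would solve the problem with $\kappa=(1,-1,1)$ and source $f$. Green's formula would then force $\int f\cdot U=0$. Hence $\|\Phi_\delta\|\to\infty$. A subsequence of $\Phi_\delta/\|\Phi_\delta\|$ converges to a nonzero null vector, whose field again vanishes on no open subset of $r>1$. So $u_\delta$ is unbounded outside every ball. ∎

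## 5. The hypotheses are needed

**Support inside $r_*$ does not imply resonance.** Let $\chi\in C_c^\infty(B_{r_*})$ equal $1$ near $\overline{B_1}$, and put
$$f=\mathcal L\big(\chi\,\nabla(x_1x_2)\times x\big).$$
This source is smooth, nonzero, toroidal, of mean zero, and supported in $1<r<r_*$. But $h=6x_1x_2$ in $B_1$, so $E_\delta\to0$ by (a).

**Resonant sources exist near every point of the annulus.** Let $1<|x_0|<r_*$, and let $\phi\ge0$ be a nonzero bump function, radial about $x_0$ and supported in the annulus. Put $f=\nabla\phi\times x$. Then $F=c\,\nabla|x-x_0|^{-1}\times x$ in $B_1$, with $c\ne0$. Its series has radius of convergence $|x_0|<r_*$, so CALR occurs.

For $\rho\in Z$, add this source to the one constructed in §4. The sum satisfies the non-extension hypothesis, but its far field is unbounded.

**The set $Z$ can be nonempty.** Fix $j\ge1$. Let $M\in M_j$ and $N\in N_{j+1}$ come from the same nonzero $Y\in H_j$, and put $\xi=\xi_2^j$, $\xi'=\xi_3^{j+1}$. By (1),
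$$\operatorname{div}VM=0,\qquad\nabla\operatorname{div}VN=(j+1)r^{j-1}M\qquad(r<1),$$
$$\operatorname{div}VN=0,\qquad\nabla\operatorname{div}VM=jr^{-j-2}N\qquad(r>1).$$
With $m=(1-b)(1-\rho^2)/(2j+1)$, identities (4) and (5) give
$$P(\rho)M=(\xi-\tfrac12)\rho^{j-2}M,\qquad P(\rho)N=(\xi'-\tfrac12)\rho^jN-m(j^2-1)\rho^{j-2}M,$$
$$P(1/\rho)N=(\xi'+\tfrac12)\rho^{j+3}N,\qquad P(1/\rho)M=(\xi+\tfrac12)\rho^{j+1}M+mj(j+2)\rho^{j+1}N.$$
The corresponding $4\times4$ block of $\mathbb K$ has determinant
$$\big[\xi^2+(\tfrac14-\xi^2)\rho^{2j-1}\big]\big[\xi'^2+(\tfrac14-\xi'^2)\rho^{2j+3}\big]+\xi\xi'm^2(j^2-1)j(j+2)\rho^{2j-1}.$$
This tends to $1/16$ as $\rho\to1$. At $\rho=b^{1/j}$ it tends, as $j\to\infty$, to
$$\frac{b^4}{16}\big[(2-b^2)^2-4(1-b)^2\log^2b\big],$$
which is negative for $b=1/4$. So for $\lambda=2\mu$ and large $j$, the determinant vanishes at some $\rho\in(0,1)$. The exception in Theorem 3 therefore cannot be removed.
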